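\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofstep}[2]{\par\medskip\noindent\emph{Step #1: #2}}

\begin{document}

\title{Linear and Nonlinear Graph Manifold Groups in Dimension Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed 4-manifold assembled from torus bundles over compact surfaces of negative Euler characteristic, no two of which are glued fiber to fiber. We determine exactly when $\pi_1(X)$ is linear. This happens if and only if either every circle shared by the fibers of two adjacent bundles has finite orbit under both monodromies, or every monodromy is injective. In particular, the mapping torus of a single Dehn twist on a 3-dimensional graph manifold $M$ can have nonlinear fundamental group, and $\mathrm{Aut}(\pi_1(M))$ need not be linear.
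\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{linear over} a field $\F$ if it embeds in $\GL(n,\F)$ for some $n$, and is \emph{linear} if it is linear over some field. By inducing representations, one sees that a group is linear over $\F$ as soon as one of its finite-index subgroups is. An amalgam of linear groups, on the other hand, need not be linear.

One source of trouble is already visible in the affine group $\Z^2\rtimes\SL(2,\Z)$, viewed as a group of $3\times 3$ matrices. Write $E_{ij}$ for the matrix units, so that the translations are the matrices $I+aE_{13}+bE_{23}$ with $a,b\in\Z$.

\begin{remark}\label{affine}
Suppose a matrix $B$ commutes with the translation $I+E_{13}$. Since $E_{23}=E_{21}E_{13}-E_{13}E_{21}$, we have
\[
\tr(E_{23}B)=\tr(E_{21}E_{13}B)-\tr(E_{21}BE_{13})=0 .
\]
Thus $E_{23}$ lies in the radical of the algebra of all such $B$. All that was used is that $E_{23}$ is the bracket of some matrix with $E_{13}$, and this reflects the fact that the direction of the translation $I+E_{13}$ has infinite orbit under $\SL(2,\Z)$. As we will see, a change of representation does not help: in a linear group containing $\Z^2\rtimes\SL(2,\Z)$, an element commuting with one nontrivial translation cannot generate a nonabelian free group with another.
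\end{remark}

Remark \ref{affine} bears on the following class of manifolds, studied by Mozgova \cite{Moz05} under the name of reduced non-singular graph-manifolds.

\begin{definition}\label{graphmanifold}
A \emph{block} is a $T^2$-bundle over a compact connected surface with nonempty boundary and negative Euler characteristic. A \emph{graph $4$-manifold} is a closed connected manifold obtained from finitely many blocks by gluing their boundary components in pairs by diffeomorphisms, none of which carries the fundamental group of a fiber onto the fundamental group of a fiber.
\end{definition}

A block with base $\Sigma$ has a \emph{monodromy} $\pi_1(\Sigma)\to\GL(2,\Z)$, which describes the action of $\pi_1(\Sigma)$ on the fundamental group of the fiber. Along each gluing, the two fiber groups intersect in an infinite cyclic group, which we call the \emph{hinge} of the gluing.

Thurston asked whether fundamental groups of compact 3-manifolds are linear \cite[Problem~3.33]{Kir97}. The last case to be settled was that of closed graph manifolds, and the answer is affirmative by recent work of Wise \cite{Wis26a} and Wu--Ye \cite{WY26}. In dimension four, the reflection group trick produces closed aspherical manifolds whose fundamental groups are not even residually finite \cite{Mes90}, so the question is of interest for manifolds built from standard pieces. We answer it for graph 4-manifolds.

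\begin{theorem}\label{main}
Let $X$ be a graph $4$-manifold. Then $\pi_1(X)$ is linear if and only if one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item every hinge has finite orbit under the monodromy of the block on each of its two sides; \label{periodic}
\item the monodromy of every block is injective. \label{injective}
\end{enumerate}
In both cases $\pi_1(X)$ is linear over $\CC$, and in case \ref{injective} it virtually embeds in $\GL(3,\R)$.
\end{theorem}

Conditions \ref{periodic} and \ref{injective} are opposite extremes. The first forces all the monodromy groups to be virtually cyclic. It holds whenever all blocks are products $\Sigma\times T^2$, regardless of the gluings; this covers those extended graph manifolds of Frigerio--Lafont--Sisto \cite{FLS15} that are closed, 4-dimensional, and made of surface pieces. The second holds when the blocks carry the geometry $\mathbb{F}^4$ (see \cite{Hil02}). For an example, take the block $(\R^2\times\mathbb{H}^2)/(\Z^2\rtimes\Gamma(3))$ with its cusps truncated, where $\Gamma(3)$ is the principal congruence subgroup of level 3. Each boundary component is a nilmanifold with fundamental group $\langle x,y,z \mid [x,y]=z^3,\ z \text{ central}\rangle$ and fiber group $\langle x,z\rangle$, and one glues two copies of the block by diffeomorphisms exchanging $x$ and $y$.

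Our proof of nonlinearity has two steps. The first uses generalized eigenspaces to force an element to be unipotent; compare \cite{But17, Dou21}. The second is the trace computation of Remark \ref{affine}, which goes back to Jacobson \cite{Jac35}. Our proofs of linearity use the leading-coefficient method of Shalen \cite{Sha79}; see also Douba--Tsouvalas \cite{DT26}. In case \ref{periodic}, we follow the pattern of Wise's treatment of tubular groups \cite{Wis26b}, in which a summand is attached to each edge slope and the stable letters are deformed by polynomial shears.

Theorem \ref{main} has a consequence in dimension three. Let $M$ be a closed connected 3-manifold obtained from products $\Sigma_v\times S^1$, where each $\Sigma_v$ is a compact connected orientable surface with nonempty boundary and $\chi(\Sigma_v)<0$, by joining boundary tori in pairs with collars $T^2\times[0,1]$. We assume that the circle factors at the two ends of a collar are never isotopic in that collar. By a \emph{twist} of $M$ we mean a diffeomorphism $f$ of the form
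\begin{align*}
f(p,\theta)&=(p,\theta+\varphi_v(p)) &&\text{on } \Sigma_v\times S^1,\\
f(y,r)&=(y+\gamma(r),r) &&\text{on a collar } T^2\times[0,1],
\end{align*}
where $\varphi_v:\Sigma_v\to S^1$ and $\gamma:[0,1]\to T^2$ are smooth maps vanishing near the boundary, and $\gamma$ may depend on the collar.

\begin{corollary}\label{cor}
Let $f$ be a twist of $M$ and let $\Gamma$ be the fundamental group of its mapping torus. Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item each $\varphi_v$ is null-homotopic; \label{null}
\item $\Gamma$ is linear over $\CC$;
\item $\Gamma$ is linear.
\end{enumerate}
Moreover, if some $\Sigma_v$ has positive genus, then $\mathrm{Aut}(\pi_1(M))$ is not linear.
\end{corollary}

Let us deduce Corollary \ref{cor} from Theorem \ref{main}. The mapping torus of $f$ on a collar is a copy of $T^3\times[0,1]$. The mapping torus of $f$ on $\Sigma_v\times S^1$ is a block with base $\Sigma_v$, whose fiber group is generated by the class $z_v$ of the circle factor and a stable letter $t_v$. The monodromy of $g\in\pi_1(\Sigma_v)$ fixes $z_v$ and sends $t_v$ to $t_vz_v^{\pm d}$, where $d$ is the degree of $\varphi_v$ along $g$. This fiber group meets $\pi_1(M)$ in $\langle z_v\rangle$. By our assumption on the collars, the fiber group across a collar therefore contains no nontrivial power of $z_v$. Thus the mapping torus of $f$ is a graph 4-manifold, and none of the hinges of the above block is $\langle z_v\rangle$. It follows that \ref{periodic} is equivalent to \ref{null}. Condition \ref{injective} never holds, as the monodromy groups are abelian. This proves the equivalence.

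If some $\Sigma_v$ has positive genus, then there is a twist $f$ for which \ref{null} fails, namely, the Dehn twist in the direction of $z_v$ about the torus over a nonseparating curve of $\Sigma_v$. Consider the conjugation map $\Gamma\to\mathrm{Aut}(\pi_1(M))$. Since $\pi_1(M)$ has trivial center, a nontrivial element of the kernel would generate with $\pi_1(M)$ a finite-index subgroup $\pi_1(M)\times\Z$ of $\Gamma$. The latter is linear, by the equivalence applied to the identity of $M$, whereas $\Gamma$ is not. So $\mathrm{Aut}(\pi_1(M))$ contains the nonlinear group $\Gamma$.

\begin{remark}
The groups $\Gamma$ in Corollary \ref{cor} are all residually finite, being semidirect products of $\Z$ with a finitely generated residually finite group \cite{Hem87}.
\end{remark}

\begin{remark}
For reducible 3-manifolds, nonlinear automorphism groups were already available, since Formanek--Procesi \cite{FP92} showed that the automorphism group of a free group of rank at least three is not linear. The manifolds in Corollary \ref{cor} are aspherical.
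\end{remark}

We do not treat blocks with singular fibers, nor 3-manifolds with hyperbolic JSJ pieces. For the latter, we expect the following to hold.

\begin{conjecture}
If $f$ is a product of Dehn twists about the JSJ tori of a closed orientable irreducible 3-manifold, then the mapping torus of $f$ has linear fundamental group.
\end{conjecture}

\subsection*{Organization}
Section \ref{preliminaries} sets up notation and contains three lemmas about matrices. Theorem \ref{main} is proved in Section \ref{proofofmain} in three parts: the necessity of the conditions (Theorem \ref{necessity}), linearity in case \ref{injective} (Theorem \ref{injectivetheorem}), and linearity in case \ref{periodic} (Theorem \ref{periodictheorem}).

\section{Preliminaries}\label{preliminaries}

\subsection{Definitions}

Let $X$ be a graph 4-manifold and let $\Gamma=\pi_1(X)$. The \emph{underlying graph} of $X$ has a vertex for each block and an oriented edge for each boundary component of a block. We write $o(e)$ for the origin of an oriented edge $e$, and $\bar e$ for its reverse.

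Let $\Sigma_v$ be the base of the block at $v$. The group $F_v=\pi_1(\Sigma_v)$ is nonabelian free, so the fundamental group of the block splits as
\[
G_v=P_v\rtimes F_v ,
\]
where $P_v\cong\Z^2$ is the fiber group. Denote the monodromy by $\mu_v:F_v\to\GL(P_v)$. For each $e$ with $o(e)=v$, let $\partial_e\in F_v$ represent the corresponding boundary circle of $\Sigma_v$, and let $C_e=P_v\rtimes\langle\partial_e\rangle$. Recall that if $o(e)=o(e')=v$ and $g\in F_v$, then
\begin{equation}\label{malnormal}
\partial_e \text{ commutes with } g\partial_{e'}g^{-1} \quad\Longrightarrow\quad e=e' \text{ and } g\in\langle\partial_e\rangle .
\end{equation}

We use the gluing to identify $C_e$ with $C_{\bar e}$, and write $P_e$ for $P_{o(e)}$ regarded as a subgroup of $C_e$. Thus $P_e$ and $P_{\bar e}$ are distinct normal subgroups of $C_e$, each with quotient $\Z$. Neither can contain the other, so the hinge
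\[
L_e=L_{\bar e}=P_e\cap P_{\bar e}
\]
is a maximal cyclic subgroup of each, and $P_e/L_e$ is a finite-index subgroup of $C_e/P_{\bar e}$.

\begin{remark}\label{extend}
It follows that a homomorphism with kernel $L_e$ from $P_e$ to a vector space of characteristic zero extends to a homomorphism on $C_e$ with kernel $P_{\bar e}$.
\end{remark}

\begin{remark}\label{orientable}
Since $[C_e,C_e]\subset L_e$, the element $\partial_e$ acts trivially on $P_e/L_e$. If $X$ is orientable, then $\mu_{o(e)}(\partial_e)$ has determinant $1$, and is therefore unipotent and the identity on $L_e$. It is trivial exactly when $C_e$ is abelian.
\end{remark}

\begin{remark}\label{covers}
A connected finite cover of $X$ is again a graph 4-manifold. Its fiber groups, hinges and base groups have finite index in conjugates of those of $X$, so it inherits each of the conditions \ref{periodic} and \ref{injective}. In proving linearity, we may thus assume that $X$ is orientable and that its underlying graph is bipartite. Both properties persist in further finite covers.
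\end{remark}

Fix a base vertex $v_0$. The elements of $\Gamma$ are represented by words
\begin{equation}\label{word}
g_0e_1g_1\cdots e_kg_k ,
\end{equation}
where $e_1,\ldots,e_k$ is a closed edge path with vertices $v_0,v_1,\ldots,v_k=v_0$ and $g_i\in G_{v_i}$. The relations are those of the $G_v$, together with $e\bar e=1$ and $ce=ec$ for $c\in C_e$; see \cite{Ser80}. The word \eqref{word} is \emph{reduced} if there is no $i$ with $e_{i+1}=\bar e_i$ and $g_i\in C_{\bar e_i}$. A representative with $k$ minimal is reduced.

We regard an affine action on a vector space $V$ as a linear representation of dimension $\dim V+1$ in the usual way, and write $\tau_m$ for the translation by $m\in V$. The dual of a representation $\alpha$ is denoted by $\alpha^*$, and the trivial one-dimensional representation by $\mathbf{1}$.

\subsection{Basic lemmas}

The first lemma makes Remark \ref{affine} precise. It is the only obstruction to linearity that we need.

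\begin{lemma}\label{obstruction}
Let $\Gamma$ be a linear group, let $G$ be a subgroup of $\Gamma$, and let $P\cong\Z^2$ be a normal subgroup of $G$. Suppose $L=\langle x\rangle$ is a maximal cyclic subgroup of $P$ with infinitely many $G$-conjugates. Then there is an element $q\in P\smallsetminus L$ such that $\langle q,s\rangle$ is solvable for every $s\in\Gamma$ commuting with $x$.
\end{lemma}

\begin{proof}
View $\Gamma$ as a subgroup of $\GL(n,\F)$ with $\F$ algebraically closed. The space $\F^n$ is the sum of the simultaneous generalized eigenspaces of $P$. These correspond to finitely many characters $P\to\F^*$, which are permuted by $G$. The subgroup of $G$ fixing all of these characters has finite index, so it contains an element $g$ with $gLg^{-1}\neq L$. Set $q=gxg^{-1}x^{-1}$. Then $q\in P\smallsetminus L$, and $q$ is unipotent since each of the characters sends it to $1$. As $q$ has infinite order, $\F$ has characteristic zero.

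For $p\in P$, let $N(p)$ be the logarithm of the unipotent part of $p$. Since $P$ is abelian, $N$ extends to a linear map from $P\otimes\F$ to a space of commuting matrices. Consider the algebraic group
\[
H=\{(Y,A)\in\GL(n,\F)\times\GL(P\otimes\F) : YN(p)Y^{-1}=N(Ap)\text{ for all } p\in P\otimes\F\}.
\]
Each element of $G$, paired with its action on $P$, lies in $H$. So the line $\F x\subset P\otimes\F$ has infinite $H$-orbit. It is therefore not preserved by the identity component of $H$, nor, the characteristic being zero, by the Lie algebra of $H$. Choose $(W,D)$ in this Lie algebra with $Dx\notin\F x$. Then
\begin{equation}\label{bracket}
N(Dx)=WN(x)-N(x)W .
\end{equation}

Let $\mathcal{C}$ be the algebra of all matrices commuting with $N(x)$, and let
\[
\mathcal{I}=\{B\in\mathcal{C} : \tr(BB')=0\text{ for all } B'\in\mathcal{C}\}.
\]
This is a two-sided ideal of $\mathcal{C}$. Its elements are nilpotent, since all their positive powers have trace zero. The image of $N$ lies in $\mathcal{C}$, and \eqref{bracket} shows that $N(Dx)\in\mathcal{I}$. Since $x$ and $Dx$ span $P\otimes\F$, we obtain $N(q)\in\F N(x)+\mathcal{I}$. Hence $N(q)$, and with it $q=\exp N(q)$, is central in $\mathcal{C}$ modulo $\mathcal{I}$.

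If $s$ commutes with $x$, then $s^{\pm1}\in\mathcal{C}$, and the image of $\langle q,s\rangle$ in $\mathcal{C}/\mathcal{I}$ is abelian. The commutator subgroup of $\langle q,s\rangle$ thus lies in $I+\mathcal{I}$. It consists of unipotent matrices, and so is nilpotent by Kolchin's theorem.
\end{proof}

The second lemma lets us match representations across a nonabelian edge group. Suppose that $X$ is orientable, that $C_e$ is nonabelian, and that $\F$ has characteristic zero. Call a representation $C_e\to\GL(3,\F)$ \emph{$e$-standard} if it is conjugate to an upper unitriangular representation whose $(1,2)$-entry has kernel $P_e$ and whose $(2,3)$-entry has kernel $P_{\bar e}$. Note that these two entries are homomorphisms $C_e\to\F$.

\begin{lemma}\label{standard}
In this situation, the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Any two $e$-standard representations are conjugate, and the dual of an $e$-standard representation is $\bar e$-standard. \label{unique}
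\item For $m\in P_e\otimes\F$, let $C_e$ act affinely on $P_e\otimes\F$ by $p\mapsto\tau_p$ for $p\in P_e$ and $\partial_e\mapsto\tau_m\mu_{o(e)}(\partial_e)$. This action is $e$-standard for all $m$ in some coset of $L_e\otimes\F$. \label{exist}
\end{enumerate}
\end{lemma}

\begin{proof}
Consider two unitriangular representations as in the definition. Since $C_e/P_e$ and $C_e/P_{\bar e}$ are cyclic, after a diagonal conjugation they have the same $(1,2)$-entry $a$ and the same $(2,3)$-entry $b$. The difference of their $(1,3)$-entries is then a homomorphism $C_e\to\F$. As $[C_e,C_e]$ has finite index in $L_e$, the space of such homomorphisms is two-dimensional, with basis $a,b$. Conjugation by unitriangular matrices adds an arbitrary linear combination of $a$ and $b$ to the $(1,3)$-entry, so the two representations are conjugate. Dualizing and reversing the order of the basis replaces $(a,b)$ with $(-b,-a)$. This proves \ref{unique}.

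For \ref{exist}, choose a basis of $P_e$ whose first vector generates $L_e$. By Remark \ref{orientable}, the affine action is upper unitriangular in this basis, and its $(1,2)$-entry has kernel $P_e$. Its $(2,3)$-entry restricts to the second coordinate on $P_e$, and sends $\partial_e$ to the second coordinate of $m$. By Remark \ref{extend}, there is a value of the latter for which the $(2,3)$-entry has kernel $P_{\bar e}$.
\end{proof}

The third lemma describes the deformation from which our faithful representations are obtained. Suppose we are given representations $\rho_v:G_v\to\GL(n,\F)$ and, for each oriented edge $e$, matrices $T_e\in\GL(n,\F)$ and $S_e\in\mathrm{M}_{n\times n}(\F)$ such that, for all $c\in C_e$,
\begin{align}
T_{\bar e}&=T_e^{-1}, & \rho_{o(e)}(c)\,T_e&=T_e\,\rho_{o(\bar e)}(c), \label{matching}\\
S_{\bar e}&=-T_e^{-1}S_eT_e, & \rho_{o(e)}(c)\,S_e&=S_e\,\rho_{o(e)}(c), \qquad S_e^2=0. \label{shear}
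\end{align}

\begin{lemma}\label{bending}
Let $u$ be an indeterminate. The $\rho_v$ and the assignment $e\mapsto(I+uS_e)T_e$ define a representation $\rho:\Gamma\to\GL(n,\F[u])$. It sends the word \eqref{word} to a product
\begin{equation}\label{product}
(I+uS_1)\cdots(I+uS_k)R ,
\end{equation}
where $R\in\GL(n,\F)$, each $S_i$ is conjugate over $\F$ to $S_{e_i}$, and for $1\leq i<k$ the pair $(S_i,S_{i+1})$ is simultaneously conjugate to
\[
\bigl(-S_{\bar e_i},\ \rho_{v_i}(g_i)S_{e_{i+1}}\rho_{v_i}(g_i)^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
We have $(I+uS_{\bar e})T_{\bar e}=T_e^{-1}(I-uS_e)$, which is the inverse of $(I+uS_e)T_e$. The relations $ce=ec$ follow directly from \eqref{matching} and \eqref{shear}. Now put
\[
R_i=\rho_{v_0}(g_0)T_{e_1}\cdots T_{e_{i-1}}\rho_{v_{i-1}}(g_{i-1}),\qquad S_i=R_iS_{e_i}R_i^{-1},\qquad R=R_{k+1}.
\]
This gives \eqref{product}. Conjugating $(S_i,S_{i+1})$ by $(R_iT_{e_i})^{-1}$ gives the stated pair.
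\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofofmain}

Theorem \ref{main} is the combination of Theorems \ref{necessity}, \ref{injectivetheorem} and \ref{periodictheorem}. Throughout, $X$ is a graph 4-manifold and $\Gamma=\pi_1(X)$.

\begin{theorem}\label{necessity}
If $\Gamma$ is linear and \ref{periodic} fails, then \ref{injective} holds.
\end{theorem}

\begin{proof}
Let $e$ be an edge from $v$ to $w$ such that $L_e$ has infinite orbit under $\mu_v(F_v)$. We claim that $\mu_w$ is injective.

Realize $G_v$ and $G_w$ in $\Gamma$ as the stabilizers of the two ends of a lift of $e$ to the Bass--Serre tree, so that they meet in $C_e$. Let $q\in P_v\smallsetminus L_e$ be the element given by Lemma \ref{obstruction} for $L_e\subset P_v\subset G_v$. Then $q\in C_e\smallsetminus P_w$, so the image $\bar q$ of $q$ in $G_w/P_w=F_w$ is nontrivial. Suppose $\ker\mu_w$ is nontrivial. As a normal subgroup of the nonabelian free group $F_w$, it is not cyclic, so it contains an element $s$ that does not commute with $\bar q$. Then $\langle q,s\rangle$ maps onto the nonabelian free group $\langle\bar q,s\rangle$. But $s$ centralizes $L_e\subset P_w$, so $\langle q,s\rangle$ is solvable. This contradiction proves the claim.

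Since \ref{periodic} fails, the claim provides a vertex $w$ with $\mu_w$ injective. For any such $w$, the group $\mu_w(F_w)$ is not virtually solvable, so every line in $P_w\otimes\Q$ has infinite orbit. The claim then applies to every edge with origin $w$, and shows that the monodromy is injective at every neighbor of $w$. As the underlying graph is connected, \ref{injective} holds.
\end{proof}

\begin{theorem}\label{injectivetheorem}
If \ref{injective} holds, then $\Gamma$ virtually embeds in $\GL(3,\Q[u])$, and hence in $\GL(3,\R)$.
\end{theorem}

\begin{proof}
By Remark \ref{covers}, we may assume that $X$ is orientable and that the vertices are colored black and white, with adjacent vertices of different colors. By Remark \ref{orientable}, each $\mu_{o(e)}(\partial_e)$ is a nontrivial unipotent element with fixed line $L_e\otimes\Q$.

Fix a vertex $v$ and write $V=P_v\otimes\Q$. The $F_v$-module $V$ is irreducible because $\mu_v(F_v)$ is not solvable. By Poincar\'e--Lefschetz duality, $H^2(\Sigma_v,\partial\Sigma_v;V)$ is the space of coinvariants of $V$ twisted by the orientation character of $\Sigma_v$, and so it vanishes. The restriction map
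\[
H^1(F_v;V)\longrightarrow\bigoplus_{o(e)=v}H^1(\langle\partial_e\rangle;V)=\bigoplus_{o(e)=v}V/(L_e\otimes\Q)
\]
is therefore onto. Choose a cocycle $b:F_v\to V$ such that each $b(\partial_e)$ lies in the coset given by Lemma \ref{standard}\ref{exist}, and define an affine action $\alpha_v$ of $G_v$ on $V$ by
\[
\alpha_v(pg)=\tau_{p+b(g)}\,\mu_v(g),\qquad p\in P_v,\ g\in F_v .
\]
Then $\alpha_v$ is faithful, and its restriction to each $C_e$ is $e$-standard.

Let $\rho_v=\alpha_v$ if $v$ is black and $\rho_v=\alpha_v^*$ if $v$ is white. By Lemma \ref{standard}\ref{unique}, there are matrices $T_e\in\GL(3,\Q)$ satisfying \eqref{matching}. Choose generators $z_e$ of the hinges with $z_{\bar e}=z_e^{-1}$, and set $S_e=\rho_{o(e)}(z_e)-I$. These matrices have rank one and satisfy \eqref{shear}. We show that the representation $\rho$ of Lemma \ref{bending} is faithful.

Suppose that $o(e)=o(e')=v$ and $g\in G_v$, and that $e\neq e'$ or $g\notin C_e$. Then $gL_{e'}g^{-1}\neq L_e$. Indeed, unipotent elements of $\GL(2,\Q)$ with the same fixed line commute, so equality would contradict \eqref{malnormal} and the injectivity of $\mu_v$. For nontrivial $p\in P_v$, the matrix $\alpha_v(p)-I$ has image $\Q p$ and kernel $P_v\otimes\Q$. So if $v$ is black, the matrices $S_e$ and $\rho_v(g)S_{e'}\rho_v(g)^{-1}$ have the same kernel and different images. Dually, if $v$ is white, they have the same image and different kernels.

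Take $v_0$ to be black, and let \eqref{word} be a reduced word representing a nontrivial element. If $k=0$, its image is nontrivial because $\rho_{v_0}$ is faithful. Otherwise $k=2j$ with $j\geq1$. Let $\ell_i$ and $\pi_i$ be the image and kernel of the matrix $S_i$ in \eqref{product}, so that $\ell_i$ is a line in the plane $\pi_i\subset\Q^3$. By the previous paragraph and Lemma \ref{bending}, for $1\leq i<k$ we have
\begin{align*}
\ell_i=\ell_{i+1},\quad \pi_i\neq\pi_{i+1} &\qquad\text{if $i$ is odd},\\
\ell_i\neq\ell_{i+1},\quad \pi_i=\pi_{i+1} &\qquad\text{if $i$ is even}.
\end{align*}
In both cases $\ell_{i+1}\subset\pi_i$, so $S_iS_{i+1}=0$. If $i$ is odd and $i+2\leq k$, then $\ell_{i+2}$ lies in $\pi_{i+1}$ and differs from $\ell_{i+1}=\pi_i\cap\pi_{i+1}$. Hence $\ell_{i+2}\not\subset\pi_i$, that is, $S_iS_{i+2}\neq0$.

Choose $\xi\in\pi_k\smallsetminus\pi_{k-1}$. The matrix \eqref{product} sends $R^{-1}\xi$ to
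\[
(I+uS_1)\cdots(I+uS_{2j-1})\,\xi .
\]
The only $j$-element subset of $\{1,\ldots,2j-1\}$ without consecutive members is the set of odd numbers. So the coefficient of $u^j$ in this vector is $S_1S_3\cdots S_{2j-1}\xi$, which is nonzero since the $S_i$ have rank one. Thus \eqref{product} is not the identity, and $\rho$ is faithful. Evaluating $u$ at a transcendental real number gives the last assertion.
\end{proof}

\begin{theorem}\label{periodictheorem}
If \ref{periodic} holds, then $\Gamma$ is linear over $\CC$.
\end{theorem}

\begin{proof}
By Remark \ref{covers}, we may assume that $X$ is orientable with bipartite underlying graph.

\proofstep{1}{Passing to a finite cover.}
We arrange that, for every vertex $v$,
\begin{enumerate}[label=(\Alph*)]
\item $\mu_v(F_v)$ is unipotent and fixes $L_e$ pointwise whenever $o(e)=v$; \label{A}
\item $\Sigma_v$ is orientable of genus at least $2$; \label{B}
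\item there is a faithful representation $\sigma_v:F_v\to\SL(2,\R)$ such that, whenever $o(e)=v$, the matrix $\sigma_v(\partial_e)$ is unipotent and the stabilizer in $F_v$ of its fixed line is $\langle\partial_e\rangle$. \label{C}
\end{enumerate}
We use the following observation twice. If $F_v\to Q_v$ are homomorphisms to finite groups that kill all the $\partial_e$, then they extend to a homomorphism $\Gamma\to\prod_vQ_v$. In the cover corresponding to its kernel, the base groups are the kernels of the maps $F_v\to Q_v$.

By \ref{periodic}, the generators of the hinges at $v$ lie in a finite $\mu_v(F_v)$-invariant subset of $P_v$. Let $F_v^0$ consist of the elements of $F_v$ whose monodromy has determinant $1$ and fixes this subset pointwise. This is a finite-index normal subgroup. It contains each $\partial_e$, since $\mu_v(\partial_e)$ is unipotent and a unipotent matrix over $\Q$ fixes every vector with finite orbit. Applying the observation to the groups $F_v/F_v^0$ gives \ref{A}. Now the blocks are orientable and their monodromies have determinant $1$, so their bases are orientable.

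Next let $p$ be an odd prime exceeding the number $b_v$ of boundary components of $\Sigma_v$ for every $v$. Let $\bar F_v$ be the largest quotient of $F_v$ of exponent $p$ and nilpotency class at most $2$, and consider the finite quotient
\[
\bar G_v=(P_v/pP_v)\rtimes\bar F_v
\]
of $G_v$, which is well defined by \ref{A}. Its commutator subgroup lies in the subgroup generated by the images of $[F_v,F_v]$ and of a hinge, and so is central. As $\bar G_v$ is generated by elements of order $p$ and $p$ is odd, it has exponent $p$. Each $\partial_e$ is nontrivial in $\bar F_v$, being either part of a basis of $F_v$ or, if $b_v=1$, the product of the commutators of a symplectic basis. Hence the image of $C_e$ in $\bar G_v$ has order $p^3$ and exponent $p$. The subgroup $C_e^p$ generated by the $p$th powers has index at most $p^3$ in $C_e$, so it is exactly the kernel of $C_e\to\bar G_v$.

This kernel is the same at both ends of $e$, so $\Gamma$ maps onto the fundamental group of a graph of finite groups with vertex groups $\bar G_v$. That group has a free normal subgroup of finite index \cite{Ser80}, and we pass to its preimage. Each new base $\Sigma'$ covers some $\Sigma_v$, say with degree $d$, and each of its boundary circles covers with degree $p$. Its genus $g'$ satisfies
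\[
2-2g'=d\,\bigl(\chi(\Sigma_v)+b_v/p\bigr)<0 .
\]
This gives \ref{B}.

Finally, lift to $\SL(2,\R)$ the holonomy of a complete finite-area hyperbolic metric on the interior of $\Sigma_v$. The lift has all the properties in \ref{C}, except that some boundary circles may have trace $-2$. Apply the observation to surjections $F_v\to\Z/2\Z$ killing the $\partial_e$, which exist by \ref{B}. Each boundary circle lifts twice, so each new base has an even number of boundary circles of trace $-2$. There is then a character of the new base group with values in $\{\pm1\}$ that equals $-1$ on these boundary circles and $1$ on the others. Multiplying by it gives \ref{C}, and \ref{A} and \ref{B} still hold.

\proofstep{2}{Affine actions with prescribed boundary values.}
Fix $v$, and let $\kappa\subset P_v\otimes\CC$ be either zero or the line spanned by a hinge at $v$. Let $V$ be the 3-dimensional $F_v$-module obtained by adding a trivial module to $V_0=(P_v\otimes\CC)/\kappa$. Write $\lambda(g)$ for the action of $g\in F_v$ on $V$, and let $P_v$ act on $V$ by translations through $V_0$. We claim that, for any vectors $m_e\in V$ indexed by the edges with origin $v$, this action of $P_v$ extends to an affine action $\alpha$ of $G_v$ with
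\begin{equation}\label{prescribed}
\alpha(\partial_e)=\tau_{m_e}\lambda(\partial_e).
\end{equation}

We may assume that the $\partial_e$ were chosen so that
\[
F_v=\Bigl\langle a_1,b_1,\ldots,a_h,b_h,\ \partial_e \Bigm| \prod_{i}[a_i,b_i]=\prod_e\partial_e\Bigr\rangle ,
\]
where $h\geq2$ and $[a,b]=aba^{-1}b^{-1}$. By \ref{A}, the group $\mu_v(F_v)$ is trivial or infinite cyclic. The automorphisms of $\langle a_1,\ldots,b_h\rangle$ fixing $\prod_i[a_i,b_i]$ induce all of $\mathrm{Sp}(2h,\Z)$, which is transitive on primitive vectors. So we may also assume that $\mu_v(a_1)=\mu_v(b_1)=1$.

Define $\alpha(\partial_e)$ by \eqref{prescribed}, and let $\alpha(a_i)=\lambda(a_i)$ and $\alpha(b_i)=\lambda(b_i)$ for $i\geq2$. Since $\lambda(F_v)$ is abelian, we have $[\alpha(a_i),\alpha(b_i)]=1$ for $i\geq2$, and $\prod_e\alpha(\partial_e)$ is a translation $\tau_m$. Choose a nonzero linear functional $\psi$ on $V$ vanishing on $V_0$, scaled so that $\psi(m)\neq-1$, and a vector $y$ with $\psi(y)=1$. Let $\alpha(a_1)$ be the invertible linear map $\eta\mapsto\eta+\psi(\eta)m$, and let $\alpha(b_1)=\tau_y$. Then $[\alpha(a_1),\alpha(b_1)]=\tau_m$, so $\alpha$ is well defined on $F_v$. The linear part of each generator acts on $V_0$ by its monodromy, so $\alpha$ is well defined on $G_v$. This proves the claim.

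\proofstep{3}{Matching the edge groups.}
Let $N$ exceed the valence of every vertex. For each $v$, form a list of $N$ subspaces of $P_v\otimes\CC$ in which each of the distinct lines $L_e\otimes\CC$ with $o(e)=v$ occurs exactly once, and whose remaining entries are zero. To each entry we attach an action as in Step 2. The vectors $m_e$ may be prescribed independently for different edges, so it suffices to choose them for a single edge $e$, from $v$ to $w$ say, and its reverse.

Regard $\sigma_v$ as a representation of $G_v$ with kernel $P_v$, and let $J_e$ be its restriction to $C_e$. Up to conjugacy, $J_e$ is the only nontrivial unipotent 2-dimensional representation of $C_e/P_e\cong\Z$.

First consider the entry $\kappa=L_e\otimes\CC$ at $v$. Here $\lambda(\partial_e)=1$. By Remark \ref{extend}, we can choose $m_e$ so that $C_e$ acts by translations with kernel $P_{\bar e}$. As a linear representation of $C_e$, this action is $J_{\bar e}\oplus\mathbf{1}^2$. In the same way, the entry $L_e\otimes\CC$ at $w$ is made to restrict to $J_e\oplus\mathbf{1}^2$.

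Now pair the remaining $N-1$ entries at $v$ with the remaining $N-1$ entries at $w$ in any manner, and let $(\kappa,\kappa')$ be one of the pairs. Both $\kappa$ and $\kappa'$ meet $L_e\otimes\CC$ trivially.

Suppose $C_e$ is abelian, so that $\partial_e$ and $\partial_{\bar e}$ have trivial monodromy. In the 3-dimensional space $C_e\otimes\CC$, the planes $P_e\otimes\CC$ and $P_{\bar e}\otimes\CC$ meet in $L_e\otimes\CC$. The subspace $\kappa+\kappa'$ therefore meets the first plane in $\kappa$ and the second in $\kappa'$. Since $\dim V=3$, the map $P_e\otimes\CC\to V$ with kernel $\kappa$ extends to a linear map $C_e\otimes\CC\to V$ with kernel $\kappa+\kappa'$. Let $m_e$ be the image of $\partial_e$, and do the same at $w$. On both sides, $C_e$ then acts by translations through a linear map with kernel $\kappa+\kappa'$, so the two actions are conjugate.

Suppose instead that $C_e$ is nonabelian. Then $\mu_v$ and $\mu_w$ are nontrivial, so by \ref{A} there is only one hinge line at each of $v$ and $w$. Hence $\kappa=\kappa'=0$. By Lemma \ref{standard}\ref{exist}, we can choose $m_e\in V_0$ so that the action at $v$ restricts to the sum of $\mathbf{1}$ and an $e$-standard representation. Do the same at $w$, with $\bar e$ in place of $e$. By Lemma \ref{standard}\ref{unique}, the two restrictions are dual to each other.

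Having made these choices for all edges, let $\beta_v$ be the direct sum of $\sigma_v$ and the $N$ affine actions at $v$, and set
\[
\rho_v=\beta_v\oplus\beta_v^*\oplus\mathbf{1}^2:G_v\to\GL(n,\CC),\qquad n=8N+6 .
\]
The restrictions of $\beta_v$ and $\beta_w$ to $C_e$ each consist of $J_e\oplus J_{\bar e}\oplus\mathbf{1}^2$ and $N-1$ further summands, and the latter agree in pairs up to duality. So $\rho_v$ and $\rho_w$ have conjugate restrictions to $C_e$, and there are matrices $T_e$ satisfying \eqref{matching}. Each $\rho_v$ is faithful, since $\sigma_v$ has kernel $P_v$ and the action attached to a zero entry is faithful on $P_v$.

\proofstep{4}{Choosing the deformation.}
For each oriented edge $e$, let $Z_e$ be the variety of pairs $(\xi,\phi)$, where $\xi\in\CC^n$ and $\phi\in(\CC^n)^*$ are fixed by $\rho_{o(e)}(C_e)$ and $\phi(\xi)=0$. Because of the summand $\mathbf{1}^2$, this is the zero set in a vector space of a quadratic form of rank at least $4$, so it is irreducible. Let $Z$ be the variety of families $(\xi_e,\phi_e)\in Z_e$ with
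\[
\xi_{\bar e}=-T_e^{-1}\xi_e,\qquad \phi_{\bar e}=\phi_eT_e .
\]
It is a product of varieties $Z_e$, one for each unoriented edge, and so is irreducible too.

Suppose that $o(e)=o(e')=v$ and $g\in G_v$, and that $e\neq e'$ or $g\notin C_e$. We check that the function
\begin{equation}\label{coefficient}
\phi_e\bigl(\rho_v(g)\xi_{e'}\bigr)
\end{equation}
does not vanish identically on $Z$. If $e\neq e'$, then $e$ and $e'$ lie over different unoriented edges, as the graph has no loops. We may then take $\xi_e=0$ and $\phi_{e'}=0$, and choose $\phi_e$ and $\xi_{e'}$ in the summand $\mathbf{1}^2$ with $\phi_e(\xi_{e'})=1$. If $e=e'$, take $\xi_e$ to be a nonzero fixed vector of $\partial_e$ in the summand $\sigma_v$, and take $\phi_e$ to be a nonzero functional on that summand vanishing on $\xi_e$. This pair lies in $Z_e$ because $\sigma_v(\partial_e)$ is unipotent, and \eqref{coefficient} is nonzero by \ref{C}.

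An irreducible complex variety is not a countable union of proper subvarieties. So there is a point of $Z$ at which all the functions \eqref{coefficient} are nonzero. For this point, define $S_e(\eta)=\phi_e(\eta)\xi_e$. These matrices have rank one and satisfy \eqref{shear}.

Let $\rho$ be the representation given by Lemma \ref{bending}, and let \eqref{word} be a reduced word representing a nontrivial element. If $k=0$, its image is nontrivial because $\rho_{v_0}$ is faithful. If $k\geq1$, the nonvanishing of \eqref{coefficient} gives $S_iS_{i+1}\neq0$ for $1\leq i<k$. As the $S_i$ have rank one, the coefficient $S_1\cdots S_kR$ of $u^k$ in \eqref{product} is nonzero. Thus $\rho$ embeds $\Gamma$ in $\GL(n,\CC[u])$. Since the field $\CC(u)$ embeds in $\CC$, the theorem follows.
\end{proof}

\begin{remark}
In case \ref{injective}, the first paragraph of the proof of Lemma \ref{obstruction} applies to every block. Thus every faithful representation of $\Gamma$ has unipotent matrices of infinite order in its image. In particular, $\Gamma$ is then not linear over any field of positive characteristic, and does not embed in a compact Lie group.
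\end{remark}

\end{document}
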